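\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}

\title{\bf Time-Minimal Control of Coupled Dissipative Two-level Quantum Systems: Purification and Saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the time-minimal control of any number of dissipative two-level systems coupled by an arbitrary time-dependent Hamiltonian. When the relaxation times satisfy $T_2\le T_1$, the time needed to lower the entropy is bounded below by an explicit integral, which is the exact minimal time in the limit of many copies. For identical systems the bound is attained at every size, so that entanglement cannot accelerate purification. We prove the latter statement for part of the range $T_2>T_1$, and up to a factor $7/8$ for all parameters. Coupling does accelerate saturation, and we compute the limit of the minimal saturation time for every non-unital Lindblad generator in finite dimension.
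\end{abstract}

\noindent\textbf{Keywords.} Time optimal control, Lindblad equation, entropy inequalities, algorithmic cooling

\section{Introduction}

We ask how fast a collection of \emph{dissipative} two-level systems, called spins, can be steered when they are allowed to interact. In the notation of Bonnard, Chyba and Sugny \cite{BCS}, the Bloch vector of a free spin satisfies
\[
\dot x=-\Gamma x,\qquad \dot y=-\Gamma y,\qquad \dot z=\gamma_--\gamma_+z,
\]
with $2\Gamma\ge\gamma_+\ge|\gamma_-|$. The relaxation times are $T_1=1/\gamma_+$ and $T_2=1/\Gamma$. Exchanging the two levels if necessary, we take $\gamma_-\ge0$. The equilibrium polarization is $r_e=\gamma_-/\gamma_+$. Put $a=|0\rangle\langle1|$, $Z=|0\rangle\langle0|-|1\rangle\langle1|$, $\sigma_r=(I+rZ)/2$ and $\cD[V]\rho=V\rho V^\dagger-\frac12\{V^\dagger V,\rho\}$. The \emph{Lindblad generator} of the spin is
\begin{equation}\label{gen}
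\cL=\frac{\gamma_++\gamma_-}{2}\,\cD[a]+\frac{\gamma_+-\gamma_-}{2}\,\cD[a^\dagger]+\frac{2\Gamma-\gamma_+}{4}\,\cD[Z].
\end{equation}
A \emph{network} of $n$ spins is the control system
\begin{equation}\label{sys}
\dot\rho=-i[H(t),\rho]+\sum_{j=1}^n\cL_j(\rho),
\end{equation}
where $\cL_j$ acts on the spin $j$ with its own parameters. The control $H(t)$ is any locally integrable Hermitian operator on $(\mathbb C^2)^{\otimes n}$. A lower bound on the transfer time for (\ref{sys}) therefore holds for every choice of couplings and every bound on the fields.

The \emph{accessibility set} $\cA(\rho_0,T)$ is the closure of the set of states reached from $\rho_0$ in time at most $T$. All minimal times refer to these sets. Unitary transformations cost no time, so the problem is to move the spectrum of $\rho$. The two basic transfers are \emph{purification}, which lowers the entropy $S(\rho)=-\Tr\rho\ln\rho$, and \emph{saturation}, whose target is the maximally mixed state.

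These transfers model the initialization of a quantum register and the suppression of a signal in magnetic resonance. For one spin they have been analyzed with the maximum principle \cite{SKJ,BS,BCS,Lapert}. One conclusion of \cite{BCS}, for $\Gamma>\gamma_+$, is that free relaxation is the fastest purification. That article also points to coupled systems as the way to more general problems. With fast unitary control, the dynamics reduces to the simplex of eigenvalues \cite{STK,MEDS}. Optimal cooling has been solved in this way for some three-level systems and for two spins of which only one is damped \cite{STK,Malvetti}. For a network the simplex has dimension $2^n-1$. The limits of algorithmic cooling are known when the relaxation of the cooled spins is neglected \cite{RM,RL}, and the effect of this relaxation has been studied for particular algorithms \cite{BEMW}.

This article has two aims. The first is to solve the purification problem. If $\Gamma\ge\gamma_+$ for each spin, we prove that every trajectory of (\ref{sys}) satisfies $\dot S\ge\cF(S)$, where $\cF$ is the infimal convolution of explicit single-spin rates. This inequality gives the exact minimal time, and the exact cooling limit, for many copies of the network (Theorem \ref{thmpur}). For identical spins and $0\le r_0<r_1<r_e$, the minimal time from $\sigma_{r_0}^{\otimes n}$ to $\sigma_{r_1}^{\otimes n}$ is, for every $n$,
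\begin{equation}\label{free}
T_{\rm free}=\frac1{\gamma_+}\ln\frac{r_e-r_0}{r_e-r_1}.
\end{equation}
This remains true if $2\Gamma\ge\gamma_++\gamma_-$, or if $r_1\le0.564$. In the remaining case we only prove that the minimal time lies between $\frac78T_{\rm free}$ and $T_{\rm free}$ (Theorem \ref{thmid}). The second aim is to solve the saturation problem. We obtain a closed formula for the limit of the minimal time for many copies of any non-unital system, with no other restriction on the parameters (Theorem \ref{thmsat}).

The closest result to our entropy inequality is due to Beigi and Mehrabi \cite{BM}. They extend Mrs.\ Gerber's lemma \cite{WZ} to tensor powers of a family of unital qubit channels, which includes the case $\Gamma=\gamma_+$, $\gamma_-=0$. Unital dynamics never lowers the entropy, so purification requires the generic case $\gamma_-\neq0$. We follow their induction, in which one spin is measured at each step. Inequality (\ref{Ib}) below is a differential form of their result. The new estimate is (\ref{Ic}), which governs the range where the entropy decreases.

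The article is arranged as follows. Section \ref{sec2} treats a reduced problem, where one spin is correlated with an arbitrary system. Section \ref{sec3} deduces the solution of the purification problem. Section \ref{sec4} deals with saturation and is independent of the previous two. We end with the physical meaning of the results.

\section{The case of one correlated spin}\label{sec2}

\subsection{The single-spin rate}
For $|r|<1$, let $h(r)=S(\sigma_r)$ and $\tau=\artanh r=-h'(r)$. Along the free motion on the $z$-axis, the entropy changes at the rate $F(r)$, where
\[
F(r)=(\gamma_+r-\gamma_-)\tau .
\]
For $0<r<1$ we introduce the slope
\[
\mu(r)=\frac{F'(r)}{\tau}=\gamma_++\frac{\gamma_+r-\gamma_-}{(1-r^2)\tau}.
\]
Both functions are linear in $(\gamma_+,\gamma_-)$. For $(\gamma_+,\gamma_-)=(1,0)$ and $(1,1)$ they are
\[
F_0=r\tau,\quad \mu_0=1+\frac{\sinh2\tau}{2\tau},\qquad
F_1=(r-1)\tau,\quad \mu_1=1-\frac1{(1+r)\tau}.
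\]
Note that $\mu_0>0$ and $\mu_1<1$. The function $\mu_1$ vanishes at $r_*=0.564\ldots$

The slope $\mu=(\gamma_+-\gamma_-)\mu_0+\gamma_-\mu_1$ is nondecreasing. Hence the function $f$ defined by $f(h(r))=F(r)$ for $0\le r<1$ is convex, with derivative $-\mu(r)$. We extend it to $[0,\ln2]$ by its limit at $0$, which is $0$ or $+\infty$. Since $F(z)\ge F(|z|)$, we have
\begin{equation}\label{tangent}
F(z)\ge F(r)+\mu(r)\,[h(r)-h(z)],\qquad |z|<1,\quad 0<r<1.
\end{equation}

\subsection{Entropy production}
In the rest of this section, $\rho$ is a positive definite state of a spin $A$ and a finite-dimensional system $B$. We write $S(A|B)=S(\rho)-S(\rho_B)$ and $\bar z=\Tr\rho Z$. For positive definite matrices, $D(M\|M')=\Tr M(\ln M-\ln M')$. The rate of change of the entropy under a Lindblad generator $\cK$ is
\[
E_\rho(\cK)=-\Tr\cK(\rho)\ln\rho .
\]
Let $P$ be a Pauli operator of $A$ in any direction, and put $\rho^P=(\rho+P\rho P)/2$. The associated coherence is
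\[
C_P=S(\rho^P)-S(\rho)=D(\rho\|\rho^P).
\]
If $\cK$ commutes with conjugation by $P$, then $C_P$ does not increase along $e^{t\cK}$, by monotonicity of the relative entropy. In that case
\begin{equation}\label{pinch}
E_\rho(\cK)\ge E_{\rho^P}(\cK).
\end{equation}
We shall decompose $\cL$ using $\cD[Z]$ and the generators
\[
\cG_r=\frac{1+r}2\,\cD[a]+\frac{1-r}2\,\cD[a^\dagger],\qquad \Delta=\cG_0+\frac14\cD[Z].
\]
Their parameters $(\Gamma,\gamma_+,\gamma_-)$ are $(\frac12,1,r)$ and $(1,1,0)$. For Pauli operators in any three orthogonal directions, $\Delta=\frac14\sum_k\cD[P_k]$.

\subsection{Reduction to a classical measure}
We use Frenkel's formula \cite{Frenkel}. For positive definite matrices $M,M'$, it states that
\begin{equation}\label{frenkel}
D(M\|M')=\Tr(M-M')+\int_{-\infty}^{\infty}\frac{\Tr\,((1-t)M+tM')_-}{|t|\,(t-1)^2}\,dt ,
\end{equation}
where $x_\pm=\max(\pm x,0)$.

\begin{lemma}\label{lempencil}
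Let $R$ be a state and $Y$ a Hermitian matrix with $R\pm Y>0$. There is a probability measure $\nu$ with compact support in $(-1,1)$ and mean $\Tr Y$ such that, for $u,v\in[-1,1]$ and $\alpha,\beta>0$,
\[
D\big(\alpha(R+uY)\,\|\,\beta(R+vY)\big)=\int\alpha(1+uz)\ln\frac{\alpha(1+uz)}{\beta(1+vz)}\,d\nu(z).
\]
\end{lemma}
\begin{proof}
The function $k(x)=\Tr(Y-xR)_+$ is convex. For some $\varepsilon>0$, it equals $\Tr Y-x$ when $x\le-1+\varepsilon$ and vanishes when $x\ge1-\varepsilon$. Hence $\nu=k''$ is a probability measure with mean $\Tr Y$, and $k(x)=\int(z-x)_+\,d\nu$. By homogeneity and the identity $x_+-x_-=x$, we get $\Tr(bR+cY)_-=\int(b+cz)_-\,d\nu$ for all real $b,c$. It remains to apply (\ref{frenkel}) to the matrices and to the scalars.
\end{proof}

\begin{lemma}\label{lemdeph}
For every Pauli operator $P$ and every $0<r<1$,
\[
E_\rho(\cD[P])\ge4C_P,\qquad \tfrac12E_\rho(\cD[P])\ge F_0(r)+\mu_0(r)\,[h(r)-\ln2+C_P].
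\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{lempencil} with $R=\rho^P$ and $Y=\rho-\rho^P$, so that $R+Y=\rho$ and $R-Y=P\rho P$. By unitary invariance,
\[
E_\rho(\cD[P])=D(P\rho P\|\rho)=D(\rho\|P\rho P),\qquad C_P=D(\rho\|R)=D(P\rho P\|R).
\]
Averaging the two expressions of each quantity gives
\[
E_\rho(\cD[P])=2\int F_0\,d\nu,\qquad C_P=\int(\ln2-h)\,d\nu .
\]
The second inequality now follows from (\ref{tangent}). The first follows by comparing the series $F_0(z)=\sum_{k\ge1}z^{2k}/(2k-1)$ and $\ln2-h(z)=\sum_{k\ge1}z^{2k}/[2k(2k-1)]$.
\end{proof}

\subsection{Thermal relaxation}
The next lemma is a modified logarithmic Sobolev inequality. Its proof adapts the intertwining argument of Carlen and Maas \cite{CM} for the Fermi Ornstein--Uhlenbeck semigroup.

\begin{lemma}\label{lemth}
For $0<r<1$, we have $E_\rho(\cG_r)\ge h(r)-S(A|B)$.
\end{lemma}
\begin{proof}
Let $\Phi_t=e^{t\cG_r}$, acting on $A$. We have
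\[
D(\rho\|\sigma_r\otimes\rho_B)=h(r)-S(A|B)+\tau(r-\bar z).
\]
Along $\Phi_t$, this quantity decreases to $0$ at the rate $\Pi(\rho)=E_\rho(\cG_r)+\tau(r-\bar z)$. It suffices to prove that $\Pi(\Phi_t\rho)\le e^{-t}\Pi(\rho)$, since integration then gives $D(\rho\|\sigma_r\otimes\rho_B)\le\Pi(\rho)$.

Put $p_\pm=(1\pm r)/2$ and $J(\rho)=p_+a\rho-p_-\rho a$. In an eigenbasis of $\rho$, with eigenvalues $\lambda_j$,
\[
\Pi(\rho)=\sum_{j,k}|a_{kj}|^2(p_+\lambda_j-p_-\lambda_k)\ln\frac{p_+\lambda_j}{p_-\lambda_k}
=\int_0^1\sum_{j,k}\frac{|J(\rho)_{kj}|^2\,d\theta}{\theta p_+\lambda_j+(1-\theta)p_-\lambda_k}.
\]
The last integrand is the maximum over all matrices $W$ of
\[
2\,\mathrm{Re}\Tr W^\dagger J(\rho)-Q_\rho(W),
\]
where $Q_\rho(W)=\theta p_+\Tr\rho W^\dagger W+(1-\theta)p_-\Tr\rho WW^\dagger$.

The matrices $\sigma_r,a,a^\dagger,Z$ are eigenvectors of $\Phi_t$ with eigenvalues $1$, $e^{-t/2}$, $e^{-t/2}$, $e^{-t}$. Their images by $J$ are $0,0,Z\sigma_r,-a$. Since $Za=a$, we obtain
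\[
J(\Phi_t\rho)=e^{-t/2}\,Z\,\Phi_t(ZJ(\rho)).
\]
Given $W$, put $W'=Z\Phi_t^\dagger(ZW)=\Phi_t^\dagger(WZ)Z$. The two expressions agree because $\Phi_t$ commutes with conjugation by $Z$. The Schwarz inequality gives $W'^\dagger W'\le\Phi_t^\dagger(W^\dagger W)$ and $W'W'^\dagger\le\Phi_t^\dagger(WW^\dagger)$. Therefore
\[
2\,\mathrm{Re}\Tr W^\dagger J(\Phi_t\rho)-Q_{\Phi_t\rho}(W)\le2e^{-t/2}\,\mathrm{Re}\Tr W'^\dagger J(\rho)-Q_\rho(W').
\]
The right side is at most $e^{-t}$ times the integrand for $\rho$.
\end{proof}

\subsection{The entropy carried by one spin}
We say that a number $s\in(0,\ln2]$ is \emph{admissible} for the spin $A$ in the state $\rho$ if, for every $0<r<1$,
\begin{subequations}\label{I}
\begin{align}
E_\rho(\cG_r)&\ge h(r)-s,\label{Ia}\\
E_\rho(\Delta)&\ge F_0(r)+\mu_0(r)\,[h(r)-s],\label{Ib}\\
E_\rho\big(\cG_1+\tfrac14\mu_1(r)_+\,\cD[Z]\big)&\ge F_1(r)+\mu_1(r)\,[h(r)-s].\label{Ic}
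\end{align}
\end{subequations}

\begin{proposition}\label{propone}
There is a Pauli operator $P$ of $A$ with $\Tr\rho P=0$ such that, if $\rho_\pm$ are the states of $B$ conditioned on the outcomes $P=\pm1$, the number
\[
s=S(\rho)-\tfrac12S(\rho_+)-\tfrac12S(\rho_-)
\]
is admissible.
\end{proposition}
\begin{proof}
Choose $P_1,P_2$ in orthogonal directions, both orthogonal to the Bloch vector of $\rho_A$. Let $P$ be the one with the smaller coherence. Both outcomes have probability $1/2$, so $s=\ln2-C_P$. The integral formula for $C_P$ in the proof of Lemma \ref{lemdeph} shows that $s>0$. Moreover
\begin{equation}\label{sandwich}
S(A|B)\le s\le S(\rho_A)\le h(\bar z).
\end{equation}
The first inequality is the concavity of the entropy. The second says that $S(\rho)-S(\rho_A)$ does not decrease when $\rho$ is replaced by $\rho^P$, which is the monotonicity of the conditional entropy.

Inequality (\ref{Ia}) follows from Lemma \ref{lemth} and (\ref{sandwich}). Inequality (\ref{Ib}) follows from Lemma \ref{lemdeph} applied to $P_1$ and $P_2$, because $C_{P_k}\ge C_P$ and the third direction contributes a nonnegative term.

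To prove (\ref{Ic}), write $\rho^Z=|0\rangle\langle0|\otimes M_0+|1\rangle\langle1|\otimes M_1$. Apply Lemma \ref{lempencil} with $R=M_0+M_1=\rho_B$ and $Y=M_0-M_1$. The measure $\nu$ has mean $\bar z$. Using (\ref{pinch}), we get
\begin{align*}
E_\rho(\cG_1)&\ge E_{\rho^Z}(\cG_1)=D(M_1\|M_0)=\int F_1\,d\nu,\\
S(A|B)+C_Z&=-D(M_0\|R)-D(M_1\|R)=\int h\,d\nu .
\end{align*}

\noindent\textbf{Case $\mu_1(r)\ge0$:} By (\ref{tangent}) and the lower bound in (\ref{sandwich}),
\[
E_\rho(\cG_1)\ge F_1(r)+\mu_1(r)\,[h(r)-s-C_Z].
\]
We conclude with $C_Z\le\frac14E_\rho(\cD[Z])$.

\smallskip
\noindent\textbf{Case $\mu_1(r)<0$:} We have $F_1''(z)=2(1-z)/(1-z^2)^2>0$. Jensen's inequality and (\ref{tangent}) give
\[
E_\rho(\cG_1)\ge F_1(\bar z)\ge F_1(r)+\mu_1(r)\,[h(r)-h(\bar z)].
\]
We conclude with the upper bound in (\ref{sandwich}).
\end{proof}

\begin{lemma}\label{lemcomb}
Let $s$ be admissible and $0<r<1$. Assume either that $\Gamma\ge\gamma_+$, or that $\gamma_+r\le\gamma_-$ and $\gamma_-\mu_1(r)\le2\Gamma-\gamma_+$. Then
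\[
E_\rho(\cL)\ge F(r)+\mu(r)\,[h(r)-s].
\]
In particular, $E_\rho(\cL)\ge f(s)$ if $\Gamma\ge\gamma_+$.
\end{lemma}
\begin{proof}
If $\gamma_+r\le\gamma_-$, we write
\begin{equation}\label{cool}
\cL=\alpha\,\cG_r+\beta\,\cG_1+\frac{2\Gamma-\gamma_+}4\,\cD[Z],\qquad
\alpha=\frac{\gamma_+-\gamma_-}{1-r},\quad\beta=\frac{\gamma_--\gamma_+r}{1-r}.
\end{equation}
Here $\alpha\ge0$ and $0\le\beta\le\gamma_-$. Either assumption gives $\beta\mu_1(r)_+\le2\Gamma-\gamma_+$. We combine (\ref{Ia}), (\ref{Ic}) and $E_\rho(\cD[Z])\ge0$, noting that $\beta F_1(r)=F(r)$ and $\alpha+\beta\mu_1(r)=\mu(r)$.

If $\gamma_+r>\gamma_-$, then $\Gamma\ge\gamma_+$. We separate a thermal part from a unital part, as is done for attenuators in \cite{BM}:
\[
\cL=\frac{\gamma_-}r\,\cG_r+\Big(\gamma_+-\frac{\gamma_-}r\Big)\Delta+\frac14\Big(2\Gamma-2\gamma_++\frac{\gamma_-}r\Big)\cD[Z].
\]
The coefficients are nonnegative, and we combine (\ref{Ia}) and (\ref{Ib}) in the same way. Finally, $f$ is the supremum of its tangent lines.
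\end{proof}

\section{The purification problem}\label{sec3}

\subsection{Splitting of the entropy}
\begin{proposition}\label{propsplit}
Let $\rho$ be a positive definite state of $n$ spins. There are numbers $s_1,\dots,s_n$ with sum $S(\rho)$ such that $s_j$ is admissible for the spin $j$.
\end{proposition}
\begin{proof}
We argue by induction on $n$. Proposition \ref{propone}, applied to the first spin, gives $s_1$, an operator $P$, and two positive definite states $\rho_\pm$ of the other spins. If $n=1$, then $s_1=S(\rho)$. Otherwise let $s_j^\pm$, $j\ge2$, be the numbers associated with $\rho_\pm$, and put $s_j=(s_j^++s_j^-)/2$. Then $\sum_js_j=S(\rho)$. For a Lindblad generator $\cK$ acting on a spin $j\ge2$, inequality (\ref{pinch}) gives
\[
E_\rho(\cK)\ge E_{\rho^P}(\cK)=\tfrac12E_{\rho_+}(\cK)+\tfrac12E_{\rho_-}(\cK).
\]
The right sides of (\ref{I}) are affine in $s$, so $s_j$ is admissible.
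\end{proof}

\subsection{The time-minimal synthesis}
Consider a network in which $\gamma_->0$ for at least one spin. Let $F^{(j)},\mu^{(j)},f^{(j)}$ be the functions attached to the spin $j$. For $0\le s\le n\ln2$, put
\[
\cF(s)=\min\Big\{\sum_jf^{(j)}(s_j):\ 0\le s_j\le\ln2,\ \sum_js_j=s\Big\}.
\]
This function is convex, and it is continuous on $(0,n\ln2]$. We have $\cF(0)\ge0$ and $\cF(n\ln2)=0$, and $-\cF(s)$ is of order $\sqrt{n\ln2-s}$ near $n\ln2$. Hence the set where $\cF<0$ is an interval $(s_*,n\ln2)$. For $S_1<S_0$, define
\[
\Theta(S_0,S_1)=\int_{S_1}^{S_0}\frac{ds}{\cF(s)_-}.
\]
The integral is finite if and only if $S_1>s_*$. Indeed, if $s_*>0$, then $\cF$ vanishes at $s_*$ and is Lipschitz near it. If $s_*=0$, the divergence follows from $-F(r)\le\gamma_+(1-r)\tau\le\gamma_+h(r)$.

\begin{theorem}\label{thmpur}
Assume that $\Gamma\ge\gamma_+$ for each spin. Let $\rho_0$ be any state of the network, with entropy $S_0$, and let $0\le S_1<S_0$.

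(i) If $\cA(\rho_0,T)$ contains a state of entropy at most $S_1$, then $T\ge\Theta(S_0,S_1)$.

(ii) Take $m$ copies of the network, controlled jointly. Let $T^{\rm pur}_m$ be the minimal time from $\rho_0^{\otimes m}$ to a state of entropy at most $mS_1$. Then $T^{\rm pur}_m\ge\Theta(S_0,S_1)$ for every $m$, and
\[
\lim_{m\to\infty}T^{\rm pur}_m=\Theta(S_0,S_1).
\]
\end{theorem}
\begin{proof}
\textbf{Lower bound.} Suppose first that $\rho_0$ is positive definite. Then so is $\rho(t)$. The Hamiltonian does not contribute to $\dot S$, so Proposition \ref{propsplit} and Lemma \ref{lemcomb} give, almost everywhere,
\[
\dot S=\sum_jE_\rho(\cL_j)\ge\sum_jf^{(j)}(s_j)\ge\cF(S).
\]
Put $\Psi_\varepsilon(s)=\int_s^{n\ln2}du/(\varepsilon+\cF(u)_-)$. The derivative of $\Psi_\varepsilon(S)$ along the trajectory is at most $1$, so $\Psi_\varepsilon(S(\rho(t)))-\Psi_\varepsilon(S_0)\le t$. By continuity, this extends to every $\rho_0$ and to the closure of the reachable set. Letting $\varepsilon\to0$ proves (i). By convexity, the function attached to $m$ copies is $s\mapsto m\cF(s/m)$. This gives the inequality in (ii).

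\smallskip
\noindent\textbf{Construction of the control.} We may assume $S_1>s_*$. We may also assume $S_0<n\ln2$, since otherwise an arbitrarily short free motion lowers the entropy. The control alternates free relaxation with reversible compression, the basic operation of algorithmic cooling \cite{SV}.

Say that $s$ is \emph{attained at time $t$} if there are states $\rho_m\in\cA(\rho_0^{\otimes m},t)$ such that, for each $\eta>0$, the sum of the $e^{m(s+\eta)}$ largest eigenvalues of $\rho_m$ tends to $1$. This implies $\limsup S(\rho_m)/m\le s$. By the law of large numbers, $S_0$ is attained at time $0$.

Suppose that $s$ is attained at time $t$. Let $r_j(\cdot)\in(-1,1)$ be free motions of the $n$ spins on the $z$-axis, with $\sum_jh(r_j(0))>s$. We claim that $\sum_jh(r_j(\delta))$ is attained at time $t+\delta$. Consider the basis strings in which, for each $j$, exactly $\lfloor m(1-r_j(0))/2\rfloor$ copies of the spin $j$ are in the state $|1\rangle$. Their number is $\exp(m\sum_jh(r_j(0))+o(m))$. Hence a unitary makes $\rho_m$ diagonal and puts a weight $1-o(1)$ on these strings. During a free motion of duration $\delta$, the state stays diagonal and the bits flip independently. With probability tending to $1$, the final proportions of ones are close to $(1-r_j(\delta))/2$. Counting such strings proves the claim.

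Fix $\varepsilon\in(0,1)$ and $S_2\in(s_*,S_1)$. For each $s\in[S_2,S_0]$ there are $r_j\in[0,1)$ with
\[
\sum_jh(r_j)=s,\qquad\sum_jF^{(j)}(r_j)<(1-\varepsilon)\cF(s).
\]
Along the free motion through $(r_j)$, the total entropy crosses an open interval around $s$ with speed greater than $(1-\varepsilon)|\cF|$. By compactness, $[S_2,S_0]$ splits into finitely many segments, each inside one such interval. We apply the claim to these segments in turn. Each free motion is started slightly before its segment, which ensures the strict inequality and costs arbitrarily little time. Thus $S_2$ is attained in time at most $\Theta(S_0,S_2)/(1-\varepsilon)+\varepsilon$. This bounds $T^{\rm pur}_m$ for large $m$. It remains to let $\varepsilon\to0$ and $S_2\to S_1$.
\end{proof}

The proof describes the synthesis. At each instant, the entropy is redistributed so that the slopes $\mu^{(j)}(r_j)$ agree on all spins with $0<r_j<1$, and the spins relax freely.

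\subsection{Identical spins}
We now assume that all spins have the same parameters, with $\gamma_+>0$. The \emph{effective polarization} of $\rho$ is the number $r\in[0,1]$ such that $S(\rho)=nh(r)$.

For the last assertion below, and only there, we use the following consequence of the entropy photon-number inequality \cite{EPNI}. Let $g(x)=(x+1)\ln(x+1)-x\ln x$. If a finite-energy state of $n$ bosonic modes has entropy $ng(x)$, then its image under pure loss of transmissivity $\eta$ on each mode has entropy at least $ng(\eta x)$.

\begin{theorem}\label{thmid}
Let $n\ge1$.

(i) If $\Gamma\ge\gamma_+$, then for every initial state and every control,
\[
r(t)\le r_e+(r(0)-r_e)\,e^{-\gamma_+t}.
\]
Equality holds for the free motion of $\sigma_{r(0)}^{\otimes n}$.

(ii) Let $0\le r_0<r_1<r_e$. If $2\Gamma\ge\gamma_++\gamma_-$ or $r_1\le r_*$, every transfer from effective polarization $r_0$ to effective polarization $r_1$ takes at least the time $T_{\rm free}$ of (\ref{free}). In particular, $T_{\rm free}$ is the minimal time from $\sigma_{r_0}^{\otimes n}$ to $\sigma_{r_1}^{\otimes n}$.

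(iii) For all parameters, such a transfer takes at least $\frac78T_{\rm free}$.
\end{theorem}
\begin{proof}
By continuity, it suffices to treat positive definite states. Let $r\in(0,1)$ be the current effective polarization, and let $s_j$ be given by Proposition \ref{propsplit}. Then $\sum_j[h(r)-s_j]=0$. When Lemma \ref{lemcomb} applies at $r$, summing it over the spins gives $\dot S\ge nF(r)$. Since $\dot S=-n\tau\dot r$, this means
\[
\dot r\le\gamma_--\gamma_+r .
\]
The lemma applies for every $r$ in case (i), and for every $r\le r_1$ in case (ii). Integration proves both assertions.

For (iii), it remains to prove $\dot S\ge\frac87nF(r)$ when $r_*<r<r_e$. By (\ref{cool}) and (\ref{Ia}), we have $\dot S\ge-n\beta X$, where $-nX$ is the sum of $E_\rho(\cG_1)$ over the spins. Put $p=(1-r)/2$ and
\[
X_0=-F_1(r)=p\ln\frac{1-p}p=h(r)+\ln(1-p).
\]
We must show that $X\le\frac87X_0$.

\smallskip
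\noindent\textbf{Case $p\ge0.13$:} Inequality (\ref{Ic}) at the point $r_*$ gives $X\le-F_1(r_*)<0.279$. Since $F_1$ increases on $(r_*,1)$, we have $X_0\ge0.13\ln(87/13)>0.247$, which suffices.

\smallskip
\noindent\textbf{Case $p\le0.13$:} Identify each spin with the first two levels of a bosonic mode. Then $e^{t\cG_1}$ is the pure loss with $\eta=e^{-t}$. Define $x$ by $g(x)=h(r)$. Differentiating the quoted inequality at $t=0$ gives
\[
X\le xg'(x)=h(r)-\ln(1+x).
\]
Let $y=p(1-p)$. Since $p\le1/e$, we have
\begin{align*}
-y\ln y&\le-p\ln p+p^2(\ln p+1)\le-p\ln p,\\
(1+y)\ln(1+y)&\le y+y^2/2\le-(1-p)\ln(1-p).
\end{align*}
Thus $g(y)\le h(r)$ and $x\ge y$. Consequently
\[
X-X_0\le-\ln(1-2p^2+p^3)\le2p^2\le0.26\,p .
\]
Since $X_0\ge1.9\,p$, the last quantity is at most $X_0/7$.
\end{proof}

We have not been able to remove the factor $7/8$. The missing estimate concerns pure amplitude damping, for which a sharp inequality is conjectured in \cite{BM}.

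\section{The saturation problem}\label{sec4}

\subsection{The limiting time}
In this section, $\cL=\sum_k\cD[V_k]$ is any dissipator on $\mathbb C^d$ with $\cL(I)\ne0$. It may describe one spin with $\gamma_-\neq0$, or a whole network. We take $m$ copies, with total dissipator $\cL^{(m)}$ and an arbitrary joint Hamiltonian, and put $N=d^m$. Let $T^{\rm sat}_m$ be the minimal time from $\rho_0^{\otimes m}$ to $I/N$.

For a state $\omega$ of one copy, define the variance of the jump operators,
\[
v(\omega)=\sum_k\big(\Tr\omega V_k^\dagger V_k-|\Tr\omega V_k|^2\big).
\]
This function is nonnegative and concave, and $v(I/d)>0$. For $0\le s\le\ln d$, put
\[
\kappa(s)=\max_{S(\omega)\ge s}v(\omega),\qquad
\ell(s)=\max_{S(\omega)\ge s}\Tr\omega\ln(d\rho_0).
\]
Both functions are nonincreasing and upper semicontinuous. We have $\kappa>0$ and $\ell(0)\ge0$, and $\ell$ may take the value $-\infty$.

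\begin{theorem}\label{thmsat}
For every state $\rho_0$ on $\mathbb C^d$,
\[
\lim_{m\to\infty}T^{\rm sat}_m=T_\infty,\qquad\text{where}\quad T_\infty=\sup_{0\le s\le\ln d}\frac{\ell(s)}{\kappa(s)}.
\]
\end{theorem}

We use two standard facts. The first concerns types. The eigenvalues of $\rho_0^{\otimes m}$ are indexed by strings of $m$ letters. We view the letter frequencies of a string as a state $\omega$, diagonal in the eigenbasis of $\rho_0$, called its \emph{type}. There are at most $(m+1)^d$ types. The type $\omega$ has between $(m+1)^{-d}e^{mS(\omega)}$ and $e^{mS(\omega)}$ strings, each with eigenvalue $\exp(m\Tr\omega\ln\rho_0)$.

The second fact is relaxation by fast switching, see also \cite{MEDS}. Let $\mathfrak K$ be the convex hull of the generators $\rho\mapsto U\cL^{(m)}(U^\dagger\rho U)U^\dagger$, with $U$ unitary. By the Lie--Trotter formula, $e^{t\cK}\rho\in\cA(\rho,t)$ for every $\cK\in\mathfrak K$. The set $\mathfrak K$ contains the average of $\cL^{(m)}$ over any compact group of unitaries.

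For a unit vector $\psi$ with one-copy marginals $\psi_1,\dots,\psi_m$, we write
\[
w(\psi)=\sum_{i=1}^mv(\psi_i)=-\langle\psi|\cL^{(m)}(|\psi\rangle\langle\psi|)|\psi\rangle .
\]

\subsection{The lower bound}
\begin{lemma}\label{lemtop}
Along any trajectory, the eigenvalues $\lambda_1\ge\dots\ge\lambda_N$ satisfy
\[
\Big(\prod_{j\le k}\lambda_j(t)\Big)^{1/k}\ge\lambda_k(0)\,\exp\Big[-mt\,\kappa\Big(\frac{\ln k}m\Big)\Big],\qquad1\le k\le N.
\]
\end{lemma}
\begin{proof}
By continuity, we may assume that the state is positive definite. The eigenvalues are absolutely continuous. By first-order perturbation theory, at almost every time there is an orthonormal eigenbasis $(\psi^j)$ such that
\[
\dot\lambda_j=\langle\psi^j|\cL^{(m)}(\rho)|\psi^j\rangle\ge-w(\psi^j)\lambda_j .
\]
The inequality holds because the other eigenvectors contribute nonnegative terms. Let $\bar\omega$ be the average of the $km$ marginals of $\psi^1,\dots,\psi^k$. The uniform mixture of these vectors has entropy $\ln k$, so subadditivity and concavity give $S(\bar\omega)\ge(\ln k)/m$. By concavity of $v$,
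\[
\sum_{j\le k}w(\psi^j)\le km\,v(\bar\omega)\le km\,\kappa\big((\ln k)/m\big).
\]
It remains to integrate the resulting bound on $\sum_{j\le k}\dot\lambda_j/\lambda_j$.
\end{proof}

Fix $s$ with $\ell(s)>0$, and let $\omega$ attain $\ell(s)$. We may take $\omega$ diagonal in the eigenbasis of $\rho_0$, because deleting its off-diagonal entries does not decrease its entropy. Choose types $\omega_m\to\omega$ supported on the support of $\rho_0$, and let $k_m$ be the number of strings of type $\omega_m$. If $I/N\in\cA(\rho_0^{\otimes m},T)$, then Lemma \ref{lemtop} gives
\[
T\,\kappa\big((\ln k_m)/m\big)\ge\Tr\omega_m\ln(d\rho_0).
\]
Since $(\ln k_m)/m\to S(\omega)\ge s$, we get $\liminf T^{\rm sat}_m\ge\ell(s)/\kappa(s)$. Hence $\liminf T^{\rm sat}_m\ge T_\infty$.

\subsection{Construction of the control}
Fix $T>T_\infty$ and $\varepsilon\in(0,\ln d)$. All norms are operator norms, and $c_0=\sum_k\|V_k\|^2$. The control has three arcs. On the first one, the large eigenvalues are placed on an error-detecting code, so that they cannot feed one another.

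\smallskip
\noindent\textbf{The code.} For $s\le\ln d-\varepsilon$, mix a maximizer of $\kappa(s)$ with a small amount of $I/d$. This gives a state $\omega$ with $S(\omega)>s$, $v(\omega)>0$ and $Tv(\omega)>\ell(s)$. By compactness and upper semicontinuity, there are $\eta>0$ and finitely many states $\omega^1,\dots,\omega^b$, all of positive variance, such that each $s\in[0,\ln d-\varepsilon]$ satisfies
\begin{equation}\label{cover}
S(\omega^\beta)>s+\eta,\qquad Tv(\omega^\beta)>\ell(s)+\eta
\end{equation}
for some $\beta$.

We use the first $b$ copies as a label. The label $\beta$ is the basis vector with $|1\rangle$ in position $\beta$ and $|0\rangle$ elsewhere. On the other $m-b$ copies, consider the strings of eigenvectors of $\omega^\beta$ with fixed letter frequencies, chosen to converge to the eigenvalues of $\omega^\beta$. For each orbit of these strings under cyclic shifts, form the normalized sum of its elements and attach the label $\beta$. We obtain $\exp(mS(\omega^\beta)+o(m))$ orthonormal \emph{code vectors} with label $\beta$.

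Distinct labels differ in two positions, and distinct strings with equal frequencies differ in at least two positions. Hence, for distinct code vectors $\psi,\psi'$ and any operator $V$ on one copy,
\begin{equation}\label{detect}
\langle\psi|V|\psi'\rangle=0 .
\end{equation}
For the same reason, the marginals of a code vector outside the label are diagonal in the eigenbasis of $\omega^\beta$. By cyclic invariance, their entries are the letter frequencies. Thus $w(\psi)=m(v(\omega^\beta)+o(1))$, uniformly over the code vectors with label $\beta$.

\smallskip
\noindent\textbf{First arc.} Call an eigenvalue $\lambda$ of $\rho_0^{\otimes m}$ \emph{large} if $N\lambda>e^{m\varepsilon}$. There are at most $Ne^{-m\varepsilon}$ large eigenvalues. If a large eigenvalue has type $\omega$ and $s=S(\omega)$, then
\[
s\le-\Tr\omega\ln\rho_0<\ln d-\varepsilon,\qquad N\lambda\le e^{m\ell(s)}.
\]
Assign to it a label $\beta$ satisfying (\ref{cover}). At most $(m+1)^de^{m(S(\omega^\beta)-\eta)}$ eigenvalues receive the label $\beta$. For large $m$, a unitary therefore sends their eigenvectors to distinct code vectors with that label. The state becomes
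\[
\rho=\sum_\psi\lambda_\psi|\psi\rangle\langle\psi|+\rho_Q .
\]
Here $Q$ projects onto the orthogonal complement of the code vectors used, $\Tr Q\ge N/2$, and $N\|\rho_Q\|\le e^{m\varepsilon}$.

Average $\cL^{(m)}$ over the unitaries that multiply each $\psi$ by a phase and act arbitrarily on the range of $Q$. Apply the averaged generator during the time $T$. It preserves the form of $\rho$, and by (\ref{detect}),
\[
\dot\lambda_\psi=-w(\psi)\lambda_\psi+\frac{\Tr\rho_Q}{\Tr Q}\,\langle\psi|\cL^{(m)}(Q)|\psi\rangle\le-w(\psi)\lambda_\psi+\frac{2mc_0}N .
\]
Together with (\ref{cover}), this gives $N\lambda_\psi(T)=O(1)$. By Schur's lemma, the traceless part of $\rho_Q$ is multiplied by a number in $(0,1]$. Hence $\|\rho_Q(T)\|\le\|\rho_Q(0)\|+2/N$. At the end of the arc, $\|N\rho-I\|=O(e^{m\varepsilon})$.

\smallskip
\noindent\textbf{Second arc.} Average $\cL^{(m)}$ over all unitaries. By Schur's lemma, the dynamics is $\dot\rho=-\bar w\,(\rho-I/N)$. Comparing the traces of the two generators as linear maps gives $(N^2-1)\bar w=N^2m\,v(I/d)$. After the time $2\varepsilon/v(I/d)$, we therefore have $\|N\rho-I\|=O(e^{-m\varepsilon})$.

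\smallskip
\noindent\textbf{Third arc.} The matrix $M=\cL(I)$ is Hermitian, traceless and nonzero. Write its largest eigenvalue as $cd$, with $c>0$. The set $\{\cK(I):\cK\in\mathfrak K\}$ is the convex hull of the unitary orbit of $\cL^{(m)}(I)$. Averaging over all copies but the first shows that it contains $M\otimes I$.

The sum of the $k$ largest eigenvalues of $M\otimes I$ is concave in $k$. It vanishes at $k=0$ and $k=N$, and equals $cN$ at $k=N/d$. It is therefore at least $c\min(k,N-k)$. Thus $M\otimes I$ majorizes every traceless Hermitian matrix of norm at most $c$, and every such matrix is of the form $\cK(I)$.

Put $Y=N\rho-I$ and $\delta=\|Y\|$. If $\delta>0$, choose $\cK\in\mathfrak K$ with $\cK(I)=-cY/\delta$ and apply it during the time $\delta/c$. Since $\|\cK\|\le2mc_0$,
\[
e^{\delta\cK/c}(I+Y)=I+O(m^2\delta^2).
\]
For large $m$, this step divides $\delta$ by at least two. Iterating it, the state converges to $I/N$ in total time at most $2\delta/c=O(e^{-m\varepsilon})$.

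The three arcs give $\limsup T^{\rm sat}_m\le T+2\varepsilon/v(I/d)$. Letting $\varepsilon\to0$ and $T\to T_\infty$ completes the proof of Theorem \ref{thmsat}.\qed

\subsection{The two-level case}
\begin{corollary}\label{corsat}
For identical spins with $\gamma_->0$ and an initial Bloch vector of length $r_0$,
\[
T_\infty=\frac{\ln(1+r_0)}{\kappa_0},\qquad
\kappa_0=\begin{cases}
\dfrac{\gamma_++\gamma_-}2&\text{if }2\Gamma\le\gamma_++\gamma_-,\\[2ex]
\dfrac{2\Gamma+\gamma_+}4+\dfrac{\gamma_-^2}{4(2\Gamma-\gamma_+)}&\text{otherwise.}
\end{cases}
\]
\end{corollary}
\begin{proof}
For the generator (\ref{gen}), in Bloch coordinates,
\[
v=\frac{\gamma_+-\gamma_-z}2-\frac{\gamma_+}4(x^2+y^2)+\frac{2\Gamma-\gamma_+}4(1-z^2).
\]
Its maximum on the ball is $\kappa(0)=\kappa_0$. Let $0\le\zeta\le1$. Mixing a maximizer with $I/2$ gives $\kappa(h(\zeta))\ge\zeta\kappa_0$. On the other hand,
\[
\ell(h(\zeta))=\frac{1+\zeta}2\ln(1+r_0)+\frac{1-\zeta}2\ln(1-r_0)\le\zeta\ln(1+r_0).
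\]
The supremum in Theorem \ref{thmsat} is therefore attained at $\zeta=1$.
\end{proof}

\section{Physical conclusions}

For identical spins with $T_2\le T_1$, the single-spin conclusion of \cite{BCS} survives every coupling: no Hamiltonian removes entropy faster than free relaxation from the product state of the same entropy. By Theorem \ref{thmid}(i), none slows down the loss of effective polarization above equilibrium either. The accelerations of reset obtained with entangling gates in \cite{Rinaldi} concern the distance to the ground state, which is a different quantity.

Coupling becomes useful when the spins differ. Suppose that $0<r_e<1$ for each spin. At equilibrium, the slope $\mu$ of a spin equals its rate $\gamma_+$. Hence the cooling limit $s_*$ lies strictly below the equilibrium entropy exactly when the times $T_1$ are not all equal. This limit accounts for the relaxation of every spin and cannot be crossed by any algorithm. For example, take many copies of two spins with the same $r_e$ and a large ratio $R$ of their times $T_1$. To leading order in $r_e$, the optimal synthesis brings the slow spins to a polarization of about $\frac12\sqrt R\,r_e$.

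Saturation can be much faster for coupled spins, even identical ones. Take $\Gamma\ge\gamma_+$ and start at equilibrium. The length $r$ of the Bloch vector of an isolated spin decreases with speed at most $\gamma_-+\Gamma r$, so its saturation takes at least $(\ln2)/\Gamma$. Corollary \ref{corsat} gives $T_\infty\le2r_e/\Gamma$, which is far smaller at high temperature.

The lower bounds of Theorems \ref{thmpur} and \ref{thmid} and of Lemma \ref{lemtop} hold at every finite size and under any restriction on the controls. The protocols of Theorems \ref{thmpur} and \ref{thmsat} use fast operations on many spins, and we have not estimated their cost with bounded local couplings.

\end{document}
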